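# The critical Lewis number for uniqueness of planar flames is 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar flame of the thermo-diffusive model with ignition temperature is classically unique when the Lewis number satisfies Le ≥ 1. For Le < 1, uniqueness fails for specially constructed reaction rates. We prove that the flame is unique for every nondecreasing rate when Le ≥ 1/2. The threshold is sharp, already for the Arrhenius law: for every Le < 1/2 there are Arrhenius parameters with at least three flame speeds. We also give two criteria for uniqueness at all Lewis numbers. One of them covers the Arrhenius law, at any activation energy, whenever the absolute ignition temperature is at least twice that of the fresh gas.

## 1. Introduction

The standard model of a planar premixed flame with one first-order reaction is

$$
\begin{gathered}
-T_{xx}+cT_x=f(T)Y,\qquad -\Lambda Y_{xx}+cY_x=-f(T)Y,\\
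(T,Y)(-\infty)=(0,1),\qquad (T,Y)(+\infty)=(1,0).
\end{gathered}\tag{1.1}
$$

Here $T$ is the reduced temperature, $Y$ is the reactant concentration, and $\Lambda=1/\mathrm{Le}>0$. Throughout we assume:

**(H)** There is $\theta\in(0,1)$ such that $f=0$ on $[0,\theta]$, and $f$ is positive, nondecreasing and locally Lipschitz on $(\theta,1]$.

A jump at $\theta$ is allowed. A *flame* is a solution of (1.1) with $c>0$ and $T,Y\in W^{2,\infty}_{\rm loc}(\mathbb R;[0,1])$. Translates are identified.

The main example is the Arrhenius law

$$
f(T)=\exp\Big(-\frac{\beta(1-T)}{1-\sigma(1-T)}\Big)\quad\text{for }T>\theta. \tag{1.2}
$$

Here $\beta>0$ is the Zeldovich number and $\sigma=1-\mathcal T_u/\mathcal T_b\in[0,1)$, where $\mathcal T_u$ and $\mathcal T_b$ are the absolute temperatures of the fresh and burnt gas. A constant prefactor in $f$ only rescales $x$ and $c$.

The question is whether (1.1) determines the burning velocity $c$.

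### Previous results

- Flames exist for every Lewis number (Berestycki, Nicolaenko and Scheurer [3]).
- The flame is unique for Le = 1 (Zeldovich [12]) and for Le ≥ 1 (Kanel' [9]; see also [3, 10]).
- For Le < 1, Bachelis and Melamed [1, 2] and Bonnet [4] constructed examples with several flames.
- If $f$ is a step function, (1.1) can be solved explicitly [5]. For that rate and fractional reaction orders, Matson, Brauner and Gordon [11] proved uniqueness for all Le.
- The limit of large activation energy has been analysed in [3, 7], and recently by Jelbart [8].

To my knowledge, these works leave two questions open for Le < 1. Is the Arrhenius flame always unique? For which Lewis numbers does monotonicity of $f$ imply uniqueness? (For the older papers, in particular [1, 2, 4, 9], I rely on the usual accounts of their results and have not consulted the originals.)

### New results

**Theorem 1.** *If $\mathrm{Le}\ge 1/2$, then (1.1) has exactly one flame for every $f$ satisfying* (H).

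**Theorem 2.** *Let $\mathrm{Le}<1/2$ and $\sigma\in[0,1)$. For every sufficiently large $\beta$ there is a nonempty open interval of values of $\theta$ for which (1.1)–(1.2) has at least three flames with distinct speeds.*

Thus uniqueness holds for all nondecreasing rates if and only if it holds for all Arrhenius rates, if and only if Le ≥ 1/2.

The values of $\theta$ found in Theorem 2 are very small, of order $\beta^2e^{-\beta/(1-\sigma)}$. The next theorem shows that some restriction on $\theta$ is unavoidable.

**Theorem 3.** *Let $0<\mathrm{Le}<1$ and assume* (H). *There is exactly one flame in each of the following cases.*

*(a) $\theta/(1-\theta)\ge\frac32(1-\mathrm{Le})$. This holds in particular if $\theta\ge3/5$.*

*(b) $f\in C^2((\theta,1])$, and $Tf'(T)/f(T)$ is nonincreasing on $(\theta,1]$.*

For (1.2) we have $Tf'/f=\beta T/(1-\sigma+\sigma T)^2$. So (b) holds exactly when $\sigma\theta\ge1-\sigma$, that is, when the absolute ignition temperature is at least $2\mathcal T_u$. In that case the Arrhenius flame is unique for all Le and all $\beta$. Condition (b) also holds for the rates $T^m$ and $(T-\theta)^m$ on $(\theta,1]$, with $m\ge0$, and it is preserved under products.

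### Method

We follow the scheme used by Gallay and Mascia [6] for a tumour invasion model without a comparison principle. One desingularizes the wave equations and shoots along the unstable manifold of the state behind the front. One then proves monotonicity in the shooting parameter by excluding a first crossing. Shooting itself is classical in flame theory, and the difficulty lies in the last step.

In [6] the variations of the two components reinforce each other. For flames with Le < 1 they oppose each other, and a first crossing can occur. The new ingredient is a pair of identities, (4.2) and (4.3), which bound the total opposing effect when $\Lambda\le2$. For Theorem 3(b) we use a monotone ratio, as in [6], comparing against a variation generated by rescaling the temperature.

We assume $\Lambda>1$ from now on. Remark 7 covers the classical case $\Lambda\le1$.

## 2. Shooting from the burnt state

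We repeatedly use the following fact.

**(P)** *Let $y$ be locally absolutely continuous on $(-\infty,t_1)$, with $y(-\infty)=0$ and $y'\le0$ a.e. on $\{y>0\}$. Then $y\le0$.*

Indeed, on any component of $\{y>0\}$, the function would start from $0$ and be nonincreasing.

### 2.1. Reduction

Set

$$t=-cx,\quad \mu=c^{-2},\quad a=1-T,\quad b=Y,\quad F(a)=f(1-a),\quad a_*=1-\theta .$$

Primes now denote $t$-derivatives. System (1.1) becomes $a''+a'=\Lambda b''+b'=\mu F(a)b$.

For a flame, interior estimates show that the first and second derivatives are bounded. Hence $a',b'\to0$ at $\pm\infty$. It follows that $h:=a+a'=b+\Lambda b'$, and

$$
a'=h-a,\qquad \Lambda b'=h-b,\qquad h'=\mu F(a)b. \tag{2.1}
$$

A flame is an orbit of (2.1) from $(0,0,0)$ to $(1,1,1)$. We write

$$p=h-a,\qquad q=h-b,\qquad k=\mu F(a),\qquad w=kb .$$

Then

$$a'=p,\quad \Lambda b'=q,\quad h'=w,\quad p'=w-p,\quad q'=w-q/\Lambda. \tag{2.2}$$

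### 2.2. The unstable orbit

Extend $F$ by $F(0)$ for $a<0$. The linearization of (2.1) at the origin has two negative eigenvalues and one positive eigenvalue $\lambda$, given by

$$\lambda(1+\Lambda\lambda)=\mu F(0).$$

The corresponding eigenvector has positive entries. The remainder $\mu(F(a)-F(0))b$ has arbitrarily small Lipschitz constant near the origin. By the unstable manifold theorem, exactly one orbit leaves the origin with $b\ge0$, and initially $a,b,h>0$ on it. We call it *the orbit*.

Along the orbit,

$$
h=\int_{-\infty}^t w(s)\,ds,\qquad p=\int_{-\infty}^t e^{-(t-s)}w(s)\,ds,\qquad q=\int_{-\infty}^t e^{-(t-s)/\Lambda}w(s)\,ds. \tag{2.3}
$$

Therefore $0<p<q<h$. In particular $a$ and $b$ increase, and $k$ is nonincreasing. Since $a-b=q-p$ and $(\Lambda b-a)'=q-p$, we have

$$b<a<\Lambda b. \tag{2.4}$$

The orbit does not blow up, because $F$ is bounded. If $a$ tended to a limit below $a_*$, then $w$, and hence $p=a'$, would stay bounded away from zero, which is impossible. So $a\in(0,a_*)$ can serve as the independent variable:

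$$
h_a=\frac{\mu F(a)b}{h-a},\qquad \Lambda b_a=1+\frac{a-b}{h-a}. \tag{2.5}
$$

We have $hh_a\ge w$ and $pp_a=w-p$. With (2.4), this gives

$$
h(a)^2\ge\frac{2\mu}{\Lambda}\int_0^a sF(s)\,ds,\qquad p(a)^2\le2\mu\int_0^a sF(s)\,ds. \tag{2.6}
$$

**Lemma 4.** *For $0<a<a_*$, the functions $h(a;\mu)$ and $b(a;\mu)$ are smooth in $\mu$. Define, at fixed $a$,*

$$H=\mu\,\partial_\mu h,\qquad B=-\mu\,\partial_\mu b .$$

*As $a\to0$,*

$$\frac pa\to\lambda,\qquad \frac ba\to\frac{1+\lambda}{1+\Lambda\lambda},\qquad \frac Ha\to\mu\frac{d\lambda}{d\mu}>0,\qquad B=O(a).$$

*Proof.* We desingularize (2.5) by using $X=(P,R)=(p/a,b/a)$ as unknown and $\ln a$ as independent variable:

$$
aX_a=V(X,\mu F(a)),\qquad V(X,k)=\Big(\frac{kR}{P}-1-P,\ \frac{1+P-R}{\Lambda P}-R\Big).
$$

The field $V(\cdot,\mu F(0))$ has the unique positive zero $E(\mu)=\big(\lambda,\frac{1+\lambda}{1+\Lambda\lambda}\big)$. Its Jacobian there has negative trace and determinant $(1+\lambda)(1+2\Lambda\lambda)/(\Lambda\lambda^2)>0$. Both eigenvalues therefore have negative real part.

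Fix $\mu_0$, put $E_0=E(\mu_0)$, and let $J$ be this Jacobian at $\mu_0$. Consider

$$
X(a)=E_0+\int_0^\infty e^{sJ}\big[V(X,\mu F)-J(X-E_0)\big](ae^{-s})\,ds .
$$

For small $a_0$ and $\mu$ near $\mu_0$, the right side is a uniform contraction of a small ball about $E_0$ in $C([0,a_0];\mathbb R^2)$. It is smooth in $(X,\mu)$, so its fixed point is smooth in $\mu$. The value of the fixed point at $a=0$ is $E(\mu)$.

The fixed point gives a positive solution of (2.1) leaving the origin, which must be the orbit. This proves the limits. For $a\ge a_0$, system (2.5) is regular, and smooth dependence on $\mu$ is standard. ∎

### 2.3. The shooting function

By (2.6) and $pp_a=w-p$, the function $p^2$ is Lipschitz in $a$, locally uniformly in $\mu$. Hence

$$\Phi(\mu)=\lim_{a\uparrow a_*}h(a;\mu)$$

exists and is continuous in $\mu$. Also by (2.6),

$$\Phi(0+)=a_*<1,\qquad \Phi(+\infty)=+\infty. \tag{2.7}$$

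If $\Phi(\mu)>a_*$, the orbit crosses $a=a_*$ transversally at a finite time $t_*$. Afterwards $h$ is constant, and $a$ and $b$ increase to $\Phi(\mu)$. Consequently, **flames correspond bijectively to the roots of $\Phi(\mu)=1$.** At least one root exists.

At a root, $p(t_*)=\theta>0$. Thus (2.5) is regular up to $a_*$, where we give $F$ its left limit. So $\Phi$ is differentiable at the root, and

$$\mu\,\frac{d\Phi}{d\mu}=H(t_*).$$

A continuous function with positive derivative at every point of a level set takes that value at most once. To prove uniqueness it therefore suffices to show that

$$H>0\ \text{ on }(-\infty,t_*]\ \text{ for every flame.} \tag{2.8}$$

## 3. The first crossing

Differentiating (2.5) in $\mu$ and multiplying by $a'=p$ gives

$$
H'=w\Big(1-\frac Bb-\frac Hp\Big),\qquad \Lambda B'=-B+\frac{a-b}{p}H. \tag{3.1}
$$

In terms of $G=B-b$, this reads

$$
H'=-kG-\frac wpH,\qquad \Lambda G'=-G+\frac{a-b}{p}H-h. \tag{3.2}
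$$

Since $(e^tp)'=e^tw$, the first equation is equivalent to

$$(e^tpH)'=-e^tkpG. \tag{3.3}$$

By Lemma 4, $H>0$ near $t=-\infty$.

**Lemma 5.** *For any $\mu$, if $H>0$ on $(-\infty,t_1)$, then $B\ge0$ and $H\le h/2$ there.*

*Proof.* Apply (P) to $-B$, using (3.1) and $a>b$. Next, wherever $H>h/2$ we have $H/p>1/2$, so

$$(H-h/2)'=w\big(\tfrac12-B/b-H/p\big)\le0 .$$

Apply (P) again. ∎

**Lemma 6.** *Suppose (2.8) fails for some flame, and let $t_1\le t_*$ be the first zero of $H$. Then there is $t_0<t_1$ such that*

$$G(t_0)=0,\qquad G>0\text{ on }(t_0,t_1),\qquad a-b\ge2p\ \text{ at }t_0 .$$

*Proof.* By (3.3), $G(t_1)<0$ is impossible. If $G(t_1)=0$, then $\Lambda G'(t_1)=-h<0$. In either remaining case, $G>0$ immediately to the left of $t_1$.

The function $e^tpH$ starts from $0$ at $-\infty$ and becomes positive. By (3.3), $G$ is therefore negative somewhere earlier. Let $t_0$ be the last zero of $G$ before $t_1$.

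Then $G'(t_0)\ge0$, which by (3.2) means $(a-b)H\ge ph$ at $t_0$. Now use $H\le h/2$. ∎

**Remark 7.** For $\Lambda\le1$, Section 2 holds with $q\le p$ and $a\le b\le a/\Lambda$, and with the two constants in (2.6) interchanged. By (3.1) and (P), $B\le0$ as long as $H>0$. Thus $G<0$, and (3.3) gives (2.8). This recovers the classical uniqueness theorem under (H).

## 4. Proof of Theorem 1

Let $1<\Lambda\le2$, and suppose (2.8) fails. Take $t_0$ and $t_1$ from Lemma 6, and translate time so that $t_0=0$. In this section a subscript $0$ denotes the value at $t=0$.

**Step 1: two bounds at $t=0$.** By (2.4), $a<2b$. Lemma 6 then gives $2p_0\le a_0-b_0<b_0$. Hence $h_0=a_0+p_0<\frac52b_0$, and Lemma 5 bounds $H_0$.

Also, since $\Lambda\le2$, (2.3) gives $q\le\int_{-\infty}^t e^{-(t-s)/2}w\,ds$. By Cauchy–Schwarz, the square of this integral is at most $ph$. We obtain

$$H_0\le\tfrac54b_0,\qquad q_0^2\le p_0h_0. \tag{4.1}$$

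**Step 2: two identities.** Define

$$N=H-\Lambda kG,\qquad Z=hH-bN=qH+\Lambda wG,\qquad \Psi=\frac{e^tpN}{h}.$$

These functions are absolutely continuous on $[0,t_1]$. Indeed, $k$ is monotone and continuous there, and locally Lipschitz for $t<t_*$.

From (3.2),

$$N'=kh-\frac{ka}{p}H-\Lambda k'G .$$

Substitute this into $Z'=wH+hH'-(q/\Lambda)N-bN'$. The terms containing $wH$ cancel because $h-a=p$. What remains is

$$Z'=-\frac Z\Lambda-wh+\Lambda k'bG. \tag{4.2}$$

Using $(e^tp/h)'=e^twa/h^2$, we also find

$$\Psi'=e^t\Big(kp-\frac{ka}{h^2}Z-\frac{\Lambda p}{h}k'G\Big). \tag{4.3}$$

**Step 3: the contradiction.** On $[0,t_1]$ we have $H\ge0$, $G\ge0$ and $k'\le0$. In particular $Z\ge0$. By (4.2) and $\Lambda\le2$,

$$
(e^tZ^2)'\le e^t\Big[\Big(1-\frac2\Lambda\Big)Z^2-2whZ\Big]\le-2e^twhZ .
$$

Now use (4.3), the inequality $a<h$, and the monotonicity of $b$ and $h$:

$$
\Psi'\ \ge\ -\frac{e^tkZ}{h}\ =\ -\frac{e^twhZ}{bh^2}\ \ge\ -\frac{e^twhZ}{b_0h_0^2}\ \ge\ \frac{(e^tZ^2)'}{2b_0h_0^2}.
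$$

Since $G_0=0$, we have $\Psi_0=p_0H_0/h_0$ and $Z_0=q_0H_0$. Integrating and using (4.1),

$$
\Psi(t_1)\ \ge\ \frac{p_0H_0}{h_0}-\frac{q_0^2H_0^2}{2b_0h_0^2}\ \ge\ \frac{p_0H_0}{h_0}\Big(1-\frac{H_0}{2b_0}\Big)\ \ge\ \frac38\,\frac{p_0H_0}{h_0}\ >\ 0 .
$$

But $H(t_1)=0$ and $G(t_1)\ge0$, so $\Psi(t_1)\le0$. This contradiction proves (2.8). Together with Remark 7, it proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\Lambda>2$. The mechanism is as follows. Ahead of the reaction zone, the temperature relaxes like $e^{-t}$, while the reactant recovers more slowly, like $e^{-t/\Lambda}$. When $\Lambda>2$, this recovery is still visible after the weak reaction in the fresh gas has become the main contribution to $p$. We compare two orbits that reach $h=1$ at different stages of the recovery.

### Setup

Consider the Arrhenius rate without cutoff,

$$F(a)=\exp\Big(-\frac{\beta a}{1-\sigma a}\Big),\qquad 0\le a\le1 .$$

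Section 2.2, equations (3.1) and Lemma 5 apply with $a_*=1$. Since $F(1)>0$, the orbit reaches $a=1$ in finite time, and $h>1$ there.

So $h=1$ at exactly one point of the orbit. Let $\Theta(\mu)\in(0,1)$ be the value of $p=1-a$ at that point.

For the cutoff $\theta$, the shooting function is $\Phi(\mu)=h(1-\theta;\mu)$. Since $h$ is strictly increasing in $a$, the number $\Phi(\mu)-1$ has the sign of $\Theta(\mu)-\theta$. It suffices to find

$$\mu_1<\mu_2\quad\text{with}\quad\Theta(\mu_1)>\Theta(\mu_2). \tag{5.1}$$

Indeed, if $\Theta(\mu_2)<\theta<\Theta(\mu_1)$, then $\Phi(\mu_1)>1>\Phi(\mu_2)$. By (2.7), the equation $\Phi=1$ then has a root in each of $(0,\mu_1)$, $(\mu_1,\mu_2)$ and $(\mu_2,\infty)$.

Put

$$L=\frac{\beta}{1-\sigma},\qquad \varepsilon=F(1)=e^{-L}.$$

Fix $\nu>0$ with

$$1-2\nu>2/\Lambda. \tag{5.2}$$

This is where $\Lambda>2$ is used. Fix $\eta\in(0,1/2)$, independent of $\beta$, such that $\bar a=1-\eta$ satisfies $F(\bar a)\le\varepsilon^{1-\nu/2}$.

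Normalize time by $a(0)=\bar a$. Let $g(\mu)=h(\bar a;\mu)$, and let $S(\mu)\in\mathbb R$ be the time at which $h=1$. Both are continuous in $\mu$.

Below, $\beta$ is large. The positive constants $C$ and $\gamma_i$ depend only on $\Lambda,\sigma,\nu,\eta$.

### Step 1: the reaction zone

We claim that

$$g(\mu)\le1\ \Longrightarrow\ \mu\le C\beta^2, \tag{5.3}$$

$$1-\frac\eta2\le g(\mu)\le1\ \Longrightarrow\ \mu\ge\frac{\beta^2}{C}\ \text{ and }\ \mu\frac{dg}{d\mu}\ge\gamma_2. \tag{5.4}$$

Since $e^{-La}\le F(a)\le e^{-\beta a}$, estimate (2.6) gives

$$h(a)^2\ge C^{-1}\mu\min(a,1/\beta)^2,\qquad p^2\le2\mu/\beta^2 .$$

The first inequality proves (5.3). Under the hypothesis of (5.4) we have $p(\bar a)\ge\eta/2$, so the second gives $\mu\ge\beta^2/C$. Consequently $h(a)\ge\gamma_1\min(\beta a,1)$.

Put $a_1=\min(\gamma_1/2,1/2)$. For large $\beta$ we have $h\ge2a$ on $(0,a_1]$, so $a\le p$ and $h\le2p$ there.

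On this interval, as long as $H>0$, Lemma 5 and (3.1) give

$$\Lambda(B-b/2)'\le-(B-b/2).$$

By (P), $B\le b/2$. Wherever $H<h/8$, we then have

$$(h/8-H)'=w\big(-\tfrac78+B/b+H/p\big)\le w\big(-\tfrac78+\tfrac12+\tfrac14\big)<0 .$$

By (P), $H\ge h/8$. Therefore $H$ cannot vanish on $(0,a_1]$. At $a_1$ we have $\gamma_1/8\le H\le1/2$ and $0\le B\le1/2$.

On $[a_1,\bar a]$ we have $w\le C\beta^2e^{-\beta a_1}$ and $b\ge a_1/\Lambda$. From $(p^2)_a\le2w$ and $p(\bar a)\ge\eta/2$, we get $p\ge\eta/4$ there.

So the linear system (3.1), written in the variable $a$, has coefficients bounded independently of $\beta$ on this interval. Hence $|H|+|B|\le C$, and then $|H_a|\le C\beta^2e^{-\beta a_1}$. It follows that $H(\bar a)\ge\gamma_2:=\gamma_1/16$. This proves (5.4).

### Step 2: the tail

Suppose $g(\mu)<1$, so that $S=S(\mu)>0$. By (5.3), on $[0,S]$ we have

$$w\le\mu F(\bar a)\le\delta:=\varepsilon^{1-\nu}.$$

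Equations (2.2), together with $q(0)>p(0)$, give for $0\le t\le S$

$$
1-h\le\delta(S-t),\qquad p\le e^{-t}+\delta,\qquad p(0)e^{-t/\Lambda}\le q\le e^{-t/\Lambda}+\Lambda\delta. \tag{5.5}
$$

Here and in the rest of this section, arguments of $p$, $q$ and $b$ are times. Moreover,

$$\Theta(\mu)=p(S)=p(0)e^{-S}+\mu\int_0^Se^{-(S-t)}F(a)\,b\,dt. \tag{5.6}$$

### Step 3: choice of $\mu_2$

By (5.3), $S<0$ for large $\mu$. As $\mu\to0$ we have $g\to\bar a$, and $S\ge(1-g)/\mu\to\infty$. Choose $\mu_2$ with

$$S(\mu_2)=2L .$$

By (5.5), $0<1-g(\mu_2)\le2L\delta<\eta/2$. Thus $p(0)\ge\eta/2$, and $\mu_2\ge\beta^2/C$ by (5.4). On $[0,S]$,

$$b\le b(S)=1-q(S)\le1-\tfrac\eta2\varepsilon^{2/\Lambda},$$

$$1-a=(1-h)+p\le e^{-t}+(2L+1)\delta .$$

Since $|F_a|\le C\beta F$, we also have $\mu_2(F(a)-\varepsilon)\le C\beta\delta(1-a)$.

Insert these bounds into (5.6), and use $e^{-S}=\varepsilon^2$:

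$$
\Theta(\mu_2)\le\varepsilon^2+\mu_2\varepsilon\big(1-\tfrac\eta2\varepsilon^{2/\Lambda}\big)+C\beta\delta\big(2L\varepsilon^2+(2L+1)\delta\big).
$$

The first and last terms together are at most $C\beta^2\delta^2$. Since $\mu_2\ge\beta^2/C$, we conclude that

$$\Theta(\mu_2)\le\mu_2\varepsilon\big(1-\tfrac\eta2\varepsilon^{2/\Lambda}+C\varepsilon^{1-2\nu}\big). \tag{5.7}$$

### Step 4: choice of $\mu_1$

Set $\mu_1=\mu_2\exp(-\varepsilon^{1-2\nu})$.

Let $\ln\mu$ decrease from $\ln\mu_2$. By (5.4), $g$ decreases at rate at least $\gamma_2$ until it reaches $1-\eta/2$, and it cannot return above that level. Hence, for large $\beta$,

$$g(\mu_1)\le1-\gamma_2\varepsilon^{1-2\nu}.$$

By (5.5), $S=S(\mu_1)\ge\gamma_2\varepsilon^{-\nu}\ge2\Lambda L$. For $t\in[S/2,S]$, (5.5) therefore gives

$$b=h-q\ge1-\delta(S-t)-\varepsilon-\Lambda\delta .$$

Keep only this part of the integral in (5.6), and use $F\ge\varepsilon$:

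$$\Theta(\mu_1)\ge\mu_1\varepsilon(1-C\delta)\ge\mu_2\varepsilon\big(1-C\varepsilon^{1-2\nu}\big). \tag{5.8}$$

By (5.2), $\varepsilon^{1-2\nu}=o(\varepsilon^{2/\Lambda})$. So (5.7) and (5.8) imply (5.1) for large $\beta$. Explicitly, there are at least three flames whenever

$$1-\tfrac\eta3\varepsilon^{2/\Lambda}<\frac{\theta}{\mu_2\varepsilon}<1-\tfrac\eta4\varepsilon^{2/\Lambda}.$$

This proves Theorem 2. ∎

**Remark 8.** The multiplicity is not caused by the jump of $f$ at $\theta$. Multiply $f$ by a smooth nondecreasing function that vanishes exactly on $[0,\theta]$ and equals $1$ on $[\theta+d,1]$. The orbits are unchanged for $a\le a_*-d$. By the Lipschitz bound on $p^2$ in Section 2.3, the value of $p^2$ at $a_*$ changes by $O(d)$. So $\Phi(\mu_1)>1>\Phi(\mu_2)$ persists for small $d$. The threshold 1/2 is therefore also sharp among $C^\infty$ nondecreasing rates.

## 6. Proof of Theorem 3

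Fix a flame, with any $\Lambda>1$, and work on $(-\infty,t_*]$. Put

$$\kappa=\frac{b'}{b}=\frac{q}{\Lambda b},\qquad P=\frac pa .$$

By Lemma 4, both tend to $\lambda$ at $-\infty$.

**Lemma 9.** *The function $\kappa$ is nonincreasing, and $P\le\kappa$.*

*Proof.* From $\Lambda b''+b'=kb$ we get $\Lambda\kappa'=k-\kappa-\Lambda\kappa^2$. Thus $\kappa'(-\infty)=0$, and $\Lambda\kappa''=k'-(1+2\Lambda\kappa)\kappa'$ a.e. By (P), $\kappa'\le0$.

With $m=w/h$, direct computation gives

$$\kappa'=-(\kappa+1/\Lambda)(\kappa-m),\qquad P'=-(P+1)(P-m).$$

The first formula shows that $m\le\kappa$. Wherever $P>\kappa$, both factors in the second formula exceed the corresponding nonnegative factors in the first. So $(P-\kappa)'<0$ there, and (P) applies. ∎

### Proof of (a)

By Lemma 9, for all $t\le t_*$,

$$\kappa(t)\ge\kappa(t_*)\ge P(t_*)=\frac{\theta}{1-\theta}.$$

Suppose (2.8) fails. At the time $t_0$ of Lemma 6, (2.4) gives

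$$q=p+(a-b)\le\tfrac32(a-b)<\tfrac32(\Lambda-1)b .$$

Hence $\kappa(t_0)<\frac32(1-\mathrm{Le})$. This contradicts the hypothesis. ∎

### Proof of (b)

Along the flame, put

$$T=1-a,\qquad n=\frac{T}{f(T)}\frac{df}{dT},\qquad r=\frac pT .$$

Since $T$ decreases in $t$, the hypotheses give $n\ge0$ and $n'\ge0$. We also have

$$\frac{w'}w=\kappa-nr,\qquad 1-r=\frac{1-h}{T}.$$

So $0<r<1$ for $t<t_*$, with $r(-\infty)=0$ and $r(t_*)=1$.

**Step 1: a comparison pair.** Define

$$\bar H=\frac{wT}{p}-(1-h),\qquad \bar G=b\Big(n-1-\frac\kappa r\Big)=(n-1)b-\frac{qT}{\Lambda p}.$$

This pair arises from rescaling $(1-a,1-b,1-h)$ by a common factor. By Lemma 4, both functions are bounded near $-\infty$. We claim that

$$
\bar H'=-k\bar G-\frac wp\bar H,\qquad \Lambda\bar G'=-\bar G+\frac{a-b}{p}\bar H+nh-1+\Lambda n'b. \tag{6.1}
$$

The first identity follows from

$$(e^tp\bar H)'=\big(e^t[wT-p(1-h)]\big)'=e^t(wp+w'T)=-e^tkp\bar G .$$

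For the second, differentiation using (2.2) gives

$$\Lambda\bar G'=\Lambda n'b+nq+\frac{qT}{\Lambda p}-\frac{qT}{p}+\frac{(q-p)wT}{p^2}.$$

On the other hand, $a-b=q-p$ and $1-h=T-p$ give

$$-\bar G+\frac{a-b}{p}\bar H=-(n-1)b+q+1-h+\frac{qT}{\Lambda p}-\frac{qT}{p}+\frac{(q-p)wT}{p^2}.$$

Subtracting, and using $b+q=h$, proves (6.1).

**Step 2: $\bar H>0$ for $t<t_*$.** Write $\bar H=(1-h)(\Gamma-1)$, where

$$\Gamma=\frac{wT}{p(1-h)}>0,\qquad \Gamma(-\infty)=1+\lambda .$$

Using $w/p=\Gamma(1-r)$ and $w/(1-h)=\Gamma r$, we compute

$$r'=r(1-r)(\Gamma-1),\qquad \frac{\Gamma'}{\Gamma}=1+\kappa-\Gamma+r(2\Gamma-1-n).$$

Fix $\tau<t_*$. Put $\Gamma_\tau=1+\kappa(\tau)>1$ and $z=\Gamma-\Gamma_\tau$. It suffices to prove $z(\tau)\ge0$. We have

$$\frac{z'}{\Gamma}=(2r-1)z+\big(\kappa-\kappa(\tau)\big)+r(2\Gamma_\tau-1-n). \tag{6.2}$$

Suppose $z(\tau)<0$. Recall that $\kappa$ is nonincreasing and $n$ is nondecreasing.

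*Case 1: $1+n(\tau)\le2\Gamma_\tau$.* The last two terms of (6.2) are nonnegative for $t\le\tau$. Hence, for such $t$,

$$z(t)\le z(\tau)\exp\int_t^\tau\Gamma(1-2r)\,ds .$$

The integrand tends to $1+\lambda$ at $-\infty$. So $z(t)\to-\infty$ as $t\to-\infty$, contradicting $\Gamma>0$.

*Case 2: $1+n(\tau)>2\Gamma_\tau$.* The last two terms of (6.2) are nonpositive for $t\ge\tau$. So $z<0$ on $[\tau,t_*)$, and $r'\le\Gamma_\tau(1-r)$ there. Then $r$ cannot reach $1$ at the finite time $t_*$, a contradiction.

**Step 3: a pointwise comparison.** Suppose (2.8) fails, and let $t_1\le t_*$ be the first zero of $H$. We claim that

$$y:=(1-nh)H-h\bar H\le0\quad\text{on }(-\infty,t_1). \tag{6.3}$$

We have $y(-\infty)=0$. Wherever $y>0$, we have $1-nh>0$. At such points, (3.1) and (6.1), together with $B,n,n',\bar H\ge0$, give

$$y'\le-\frac wpy+(1-nh)w+hk\bar G=-\frac wpy+w\Big(1-h-\frac{h\kappa}{r}\Big).$$

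By Lemma 9, $h\kappa/r\ge hT/a>T>1-h$. So $y'<0$ wherever $y>0$, and (P) proves (6.3).

**Step 4: the ratio $H/\bar H$ is nondecreasing.** Let $D=\bar GH-G\bar H$, so that $D(-\infty)=0$. By (3.2) and (6.1),

$$D'=-\Big(\frac1\Lambda+\frac wp\Big)D-\frac y\Lambda+n'bH .$$

By (6.3), we may apply (P) to $-D$. This gives $D\ge0$ on $(-\infty,t_1)$, and therefore

$$\Big(\frac H{\bar H}\Big)'=\frac{kD}{\bar H^2}\ge0 .$$

So $H/\bar H$ stays bounded below by a positive constant as $t\uparrow t_1$. If $t_1<t_*$, this contradicts $H(t_1)=0<\bar H(t_1)$.

Suppose $t_1=t_*$. Since $k$ is nonincreasing, integrating (3.3) from $t$ to $t_*$ gives

$$H(t)=O\big(k(t)(t_*-t)\big).$$

Also $1-h=\int_t^{t_*}kb\,ds\le k(t)(t_*-t)$. Since $r<1$, it follows that

$$\bar H(t)\ge k(t)\big(b(t)-(t_*-t)\big).$$

Thus $H/\bar H\to0$ as $t\uparrow t_*$, again a contradiction. This proves (2.8), and with it Theorem 3. ∎
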